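\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\van}{\mathrm{van}}

\begin{document}

\title[Fundamental groups of singular fibers]
{Fundamental groups of the singular fibers of a Lagrangian fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every fiber of a Lagrangian fibration on a hyperk\"ahler manifold, however singular, has a free abelian fundamental group. The proof is local on the base. It follows that the primitive vanishing cycles around any point of the discriminant span a primitive sublattice. This is an obstruction to the existence of a smooth symplectic model that depends only on the integral monodromy. As an application, we determine which Prym fibrations of general K3 double covers of del Pezzo surfaces are isogenous to a fibration on a hyperk\"ahler manifold.
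\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $2n$, not necessarily compact, with a holomorphic symplectic form $\sigma$. In this paper a {\it Lagrangian fibration} is a surjective holomorphic map $f : X \to B$ to an $n$-dimensional complex manifold, projective locally over $B$, whose fibers are connected of pure dimension $n$ and whose smooth fibers are Lagrangian. The smooth fibers are then abelian varieties. Let $D \subset B$ be the discriminant. We say that $f$ has {\it no multiple fibers} if, over a general point of each divisorial component of $D$, the multiplicities of the components of the fiber have no common divisor.

The main examples are the fibrations $f : X \to \PP^n$ of compact hyperk\"ahler manifolds (HK manifolds). They are Lagrangian fibrations by \cite{M1} and \cite{Ca}, and they have no multiple fibers by \cite{Ki}, \cite{KOS}, \cite{KV}. The base of a fibered HK manifold is now known always to be $\PP^n$ (\cite{Hw}, \cite{OA}, \cite{Li}).

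Oguiso \cite{Og} proved that the generic fiber of an abelian fibered HK manifold has Picard number one, and suggested looking for an explanation in the monodromy around $D$. The rational monodromy is now fairly well understood (\cite{Va}, \cite{FWZ1}). So are the fibers over general points of $D$ \cite{HO}. The deeper fibers have no classification, and they may be reducible and nowhere reduced. Yet it is over the deeper points that singularities appear in the attempts to construct new HK manifolds. Our results, Theorems \ref{theorem:PI}--\ref{theorem:PRYM}, concern the integral monodromy at an arbitrary point.

Fix $b \in B$, a sufficiently small ball $U$ around $b$, and $t \in U \setminus D$. Put $X_U = f^{-1}(U)$ and $\Lambda = H_1(X_t, \Z)$. Let $\Gamma$ be the image of $\pi_1(U \setminus D, t)$ in ${\rm GL}(\Lambda)$. A {\it meridian} is a loop in $U \setminus D$ that goes from $t$ to the boundary of a small general disc transversal to a divisorial component of $D$, runs once around it, and returns along the same path. The monodromies $T$ of the meridians generate $\Gamma$. We put
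$$\Lambda^{\van} = \Lambda \cap \sum_T (T-1)\Lambda_{\Q}\, .$$

\begin{theorem} \label{theorem:PI}
Let $f : X \to B$ be a Lagrangian fibration with no multiple fibers, for instance a fibration of a HK manifold. Then, for every $b \in B$, the group $\pi_1(X_b)$ is free abelian. More precisely, specialization induces an isomorphism $\Lambda/\Lambda^{\van} \simeq \pi_1(X_b)$.
\end{theorem}

It is easy to see that $\pi_1(X_b)$ is a quotient of $\Lambda$; the content is the absence of torsion. Over a general point of $D$, this can be read off from the local models (see \cite{FWZ2}, proof of Lemma 4.1). One may regard the theorem as a counterpart of the simple connectedness of the fibers of a resolution of log terminal singularities (\cite{Ko}, \cite{Ty}).

The usual way to exclude a finite \'etale cover is to find an Euler characteristic equal to $1$, whereas here $\chi(\OO_{X_b}) = 0$. Our idea is to let the $\Gamma$-invariant cycles act on $X_U$ as circles, and to take the K\"ahler quotient by a maximal isotropic torus. The central fiber of the quotient turns out to be acyclic for the Du Bois complex.

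\begin{theorem} \label{theorem:SAT}
Let $f$ be as in Theorem \ref{theorem:PI}. Then, at every $b \in B$,
$$\sum_T \bigl(\Lambda \cap (T-1)\Lambda_{\Q}\bigr) = \Lambda^{\van}\, .$$
In particular, if all the $T$ are transvections, then their primitive vanishing cycles span a primitive sublattice of $\Lambda$.
\end{theorem}

This condition involves only the local system over $B \setminus D$. If it fails for a family of abelian varieties, it rules out all torsors under that family and all their birational models at once. Unlike Brosnan's obstruction \cite{Br}, which has rational coefficients, it is sensitive to isogenies. We do not claim that it is sufficient for the existence of a smooth model.

We also obtain information on the Picard schemes of the fibers and on torsion in the local Mordell-Weil group.

\begin{theorem} \label{theorem:PIC}
Let $f$ be as in Theorem \ref{theorem:PI} and let $b \in B$.

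(1) $H^1(X_b, \Z) = H^1(X_t, \Z)^{\Gamma}$, and $H^2(X_b, \Z)$ is torsion free.

(2) Every numerically trivial line bundle on the scheme $X_b$ belongs to ${\rm Pic}^0(X_b)$.

(3) Let $\tau$ be an automorphism of $X_U$ over $U$ of prime order, acting on $X_t$ as the translation by $s \in \Lambda_{\Q}$. Then $\tau$ has a fixed point on $X_b$ if and only if $s \in \Lambda + \Lambda^{\van}_{\Q}$.
\end{theorem}

For the application, let $V$ be a del Pezzo surface and let $S \to V$ be the K3 double cover branched along a smooth curve $W \in \vert -2K_V \vert$. Let $H$ be a very ample divisor on $V$. For $C \in \vert H \vert$, we denote its inverse image in $S$ by $\tilde C$. The Prym varieties of the covers $\tilde C \to C$ form an integrable system over an open subset of $\vert H \vert$, and singular symplectic compactifications of such systems are studied in \cite{MT}, \cite{Ma}, \cite{BCG}. We call a fibration $f : X \to \vert H \vert$ {\it isogenous to the Prym fibration} if, over a dense Zariski open subset, the local system $H_1(X_C, \Q)$ is isomorphic to the anti-invariant part $H_1(\tilde C, \Q)^{-}$.

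\begin{theorem} \label{theorem:PRYM}
Let $V$ and $H$ be as above and let $W \in \vert -2K_V \vert$ be general. There is a HK manifold with a fibration isogenous to the Prym fibration if and only if the smooth members of $\vert H \vert$ are rational.
\end{theorem}

The closest earlier result is due to Fu, Wang and Zheng (\cite{FWZ1}, Proposition 7.7). They exclude the Prym fibrations of double planes that arise in their study of HK manifolds with $b_2 = 23$, also by means of integral vanishing cycles. Engel and Marquand \cite{EM} have outlined, without claiming a complete proof, a classification of HK manifolds with $b_2 \ge 5$. We prove no such classification here. Theorem \ref{theorem:PRYM} belongs to that circle of questions, while Theorems \ref{theorem:PI}--\ref{theorem:PIC} are local and need neither compactness nor a condition on $b_2$.

Section 2 contains the proofs of Theorems \ref{theorem:PI} and \ref{theorem:SAT}, and Section 3 those of Theorems \ref{theorem:PIC} and \ref{theorem:PRYM}.

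\section{Proof of Theorems \ref{theorem:PI} and \ref{theorem:SAT}}

We take $U$ so small that $X_b \subset X_U$ is a homotopy equivalence, that $\Gamma$ does not change when $U$ shrinks, and that $X_U$ has a K\"ahler form $\omega$ with integral class. This class gives a $\Gamma$-invariant polarization $E : \Lambda \times \Lambda \to \Z$. Contraction with a vector field $v$ is denoted by $i_v$.

For a meridian with disc $\Delta$ and monodromy $T$, let $\Lambda_T$ be the kernel of $\Lambda \to H_1(f^{-1}(\Delta), \Z)$. As $\Delta$ is general, $f^{-1}(\Delta)$ is smooth. By the local invariant cycle theorem \cite{Cl},
\begin{equation} \label{eq:lic}
(T-1)\Lambda \subset \Lambda_T \subset \Lambda \cap (T-1)\Lambda_{\Q}\, .
\end{equation}

\begin{lemma} \label{lemma:pres}
The map $\Lambda \to \pi_1(X_U)$ is surjective, and its kernel is the sum of the $\Lambda_T$ over all meridians. In particular, $H^1(X_U, \Q) = H^1(X_t, \Q)^{\Gamma}$.
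\end{lemma}

\begin{proof}
The group $\pi_1(f^{-1}(U \setminus D))$ surjects onto $\pi_1(X_U)$, and the image of $\Lambda$ in it is normal with quotient $\pi_1(U \setminus D)$. So the cokernel of $\Lambda \to \pi_1(X_U)$ is a quotient of $\pi_1(U \setminus D)$. A component of multiplicity $m$ over a divisor of $U$ kills the $m$-th powers of the corresponding meridians. As there are no multiple fibers, the cokernel is trivial. For the same reason $H_1(f^{-1}(\Delta), \Z) = \Lambda/\Lambda_T$.

Let $A = \Q/\Z$. Remove from $U$ an analytic subset of codimension at least $2$, so that in the complement $U^1$ the set $D$ is a smooth divisor along which $R^1f_*A$ is locally constant. As $X$ is smooth and $f$ is equidimensional, $H^1(X_U, A) = H^1(f^{-1}(U^1), A)$. Since $H^1(U^1, A) = H^2(U^1, A) = 0$, the Leray spectral sequence identifies this group with $H^0(U^1, R^1f_*A)$. The stalks of $R^1f_*A$ along $D \cap U^1$ are the subgroups ${\rm Hom}(\Lambda/\Lambda_T, A)$ of the general stalk. By (\ref{eq:lic}), a homomorphism $\Lambda \to A$ killing all $\Lambda_T$ is $\Gamma$-invariant. Hence $H^1(X_U, A) = {\rm Hom}(\Lambda/\sum \Lambda_T, A)$, which determines the kernel. The last assertion follows from (\ref{eq:lic}).
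\end{proof}

Suppose we know that $\pi_1(X_U)$ is torsion free. Then $\sum \Lambda_T$ is primitive, and (\ref{eq:lic}) gives
$$\sum \Lambda_T = \sum \bigl(\Lambda \cap (T-1)\Lambda_{\Q}\bigr) = \Lambda^{\van}\, .$$
Both theorems follow from this. So it remains to exclude torsion, for which we need four more lemmas.

The first one is a form of Matsushita's theorem \cite{M2} that survives K\"ahler reduction. The method, a splitting by duality followed by torsion freeness, is known (cf.\ \cite{M2}, \cite{Sc}).

\begin{lemma} \label{lemma:ext}
Let $g : Y \to U$ be a proper surjective holomorphic map from a connected K\"ahler orbifold $(Y, \omega_Y)$, which is a smooth family of $m$-dimensional complex tori over a dense Zariski open subset. Assume that there are a nowhere vanishing holomorphic $(m+n)$-form $\Omega$ on $Y$, a nowhere vanishing holomorphic $n$-form $\nu$ on $U$, and holomorphic vector fields $w_1, \dots, w_m$ tangent to the fibers, such that
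$$i_{w_1} \cdots i_{w_m} \Omega = g^*\nu\, .$$
Then $\bigoplus_j R^jg_*\OO_Y$ is the exterior algebra over $\OO_U$ on the Dolbeault classes $\eta_j = [i_{w_j}\omega_Y]$, $1 \le j \le m$.
\end{lemma}

\begin{proof}
The space $Y$ has rational singularities and trivial canonical sheaf. Takegoshi's theorem \cite{Tk} says that the higher direct images of the canonical sheaf of a connected K\"ahler manifold under a proper surjective map are torsion free. Applying it to a resolution of $Y$, locally over $U$, we see that $R^jg_*\OO_Y$ is torsion free. Its rank is $\binom{m}{j}$.

If $\alpha$ is a $\bar\partial$-closed $(0,m)$-form over an open subset of $U$, then $g_*(\alpha \wedge \Omega)$ is a $\bar\partial$-closed current of type $(n,0)$, that is, a holomorphic $n$-form. Dividing by $\nu$, we obtain an $\OO_U$-linear map ${\rm tr} : R^mg_*\OO_Y \to \OO_U$. On a smooth fiber, the $m$-form $\Omega/\nu$ takes the value $\pm 1$ on $w_1 \wedge \dots \wedge w_m$, so that
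$$i_{w_1}\omega_Y \wedge \dots \wedge i_{w_m}\omega_Y \wedge (\Omega/\nu) = \pm\, \omega_Y^m/m!\, .$$
Thus ${\rm tr}(\eta_1 \cdots \eta_m)$ is a non-zero constant. Write $\eta_J$ for the product of the $\eta_j$ with $j \in J$. Then $\alpha \mapsto ({\rm tr}(\alpha\, \eta_J))_{\vert J \vert = m-j}$ shows that the $\eta_I$ with $\vert I \vert = j$ are a basis of a free direct summand of $R^jg_*\OO_Y$. The complementary summand is torsion free of rank $0$, hence zero.
\end{proof}

For a holomorphic $1$-form $a$ on $U$, define the vector field $v(a)$ on $X_U$ by $i_{v(a)}\sigma = f^*a$. These fields are tangent to the fibers, and act by translations on the smooth ones. Hence they commute and preserve $\sigma^n$. Moreover
\begin{equation} \label{eq:vol}
i_{v(a_1)} \cdots i_{v(a_n)} \sigma^n = \pm\, n!\, f^*(a_1 \wedge \dots \wedge a_n)\, .
\end{equation}
In particular Lemma \ref{lemma:ext} applies to $f$, and $a \mapsto [i_{v(a)}\omega]$ is an isomorphism $\Omega^1_U \simeq R^1f_*\OO_{X_U}$.

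Next we recall two facts from mixed Hodge theory (\cite{PS}, Chapters 5 and 7; see \cite{Fu} for the K\"ahler case). Let $Z$ be a compact analytic subset of a K\"ahler orbifold. It has a cubical hyperresolution by compact K\"ahler manifolds $Z_{\alpha}$. Let
$$G^j(Z) = {\rm Gr}^0_F H^j(Z, \C) = \mathbf H^j(Z, \underline{\Omega}^0_Z)$$
be the cohomology of its Du Bois complex.

(a) The surjection $H^j(Z, \C) \to G^j(Z)$ factors through $H^j(Z, \OO_Z)$. The map $H^*(Z, \OO_Z) \to G^*(Z)$ is a functorial homomorphism of $H^*(Z, \OO_Z)$-modules, and is an isomorphism when $Z$ is smooth.

(b) The integer $\chi_0(Z) = \sum (-1)^j \dim G^j(Z)$ is multiplied by $d$ in an \'etale cover of degree $d$. Indeed, it is a signed sum of the $\chi(\OO_{Z_{\alpha}})$, and the hyperresolution can be pulled back to the cover.

The next lemma is part of the theory of the group acting on a Lagrangian fibration (cf.\ \cite{AF}, \cite{CKS}). We prove it in the form we need.

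\begin{lemma} \label{lemma:circle}
Let $\gamma \in \Lambda^{\Gamma}$.

(1) There is a holomorphic $1$-form $a_{\gamma}$ on $U$, additive in $\gamma$, with the following property. If $v_{\gamma} = v(a_{\gamma})$, then $\xi_{\gamma} = v_{\gamma} + \overline{v}_{\gamma}$ generates an action of $\R/\Z$ on $X_U$, whose orbits have class $\gamma$ in $X_t$.

(2) If $\gamma$ maps to zero in $H_1(X_U, \Q)$, then $v_{\gamma}$ has a zero on every irreducible subvariety $Z \subset X_b$ preserved by its flow.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lemma:pres}, the class $E(\gamma, \cdot) \in H^1(X_t, \Q)^{\Gamma}$ extends to $X_U$. Its image in $H^0(U, R^1f_*\OO)$ is $[i_{v(a_{\gamma})}\omega]$ for a unique $a_{\gamma}$. On a smooth fiber, let $v + \overline{v}$ be the constant real vector field given by $\gamma$. The $(0,1)$-part of $E(\gamma, \cdot)$ is $[i_v\omega]$, whence $v = v_{\gamma}$ on this fiber. So the time-one flow of $\xi_{\gamma}$ is the identity over $U \setminus D$, and therefore everywhere.

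(2) We may assume $d = \dim Z > 0$. Take an equivariant projective resolution $\hat Z \to Z$. Let $v$ be the lift of $v_{\gamma}$, and denote the pullback of $\omega$ by the same letter. It is semi-positive, and positive on a dense open subset. For every holomorphic $1$-form $\varphi$ on $\hat Z$, the function $\varphi(v)$ is constant, and contracting $\varphi \wedge \omega^d = 0$ gives
\begin{equation} \label{eq:contr}
\varphi(v) \int_{\hat Z} \omega^d = d \int_{\hat Z} \varphi \wedge i_v\omega \wedge \omega^{d-1}\, .
\end{equation}
Suppose that $v$ has no zero. The kernel of ${\rm Aut}^0(\hat Z) \to {\rm Alb}(\hat Z)$ is a linear algebraic group, so $\varphi(v) \not= 0$ for some $\varphi$ by the Borel fixed point theorem. By (\ref{eq:contr}), the class $[i_v\omega] \in H^1(\hat Z, \OO)$ is non-zero. Write it as $[\overline{\psi}]$, with $\psi \not= 0$ holomorphic. Taking $\varphi = \psi$ in (\ref{eq:contr}), we find $\psi(v) \not= 0$. Thus $\overline{\psi}$ has non-zero period along the orbits of $\R/\Z$.

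On the other hand, $[i_v\omega]$ comes from $H^1(X_b, \OO)$, hence from $G^1(X_b)$ by (a). The image of $H^1(X_b, \C)$ in $H^1(\hat Z, \C)$ is a Hodge substructure, so it contains the de Rham class of $\overline{\psi}$. As the orbits are trivial in $H_1(X_b, \Q)$, the period is zero, a contradiction.
\end{proof}

Choose a maximal $E$-isotropic sublattice $\Lambda_0 \subset \Lambda^{\Gamma}$. It is primitive in $\Lambda$. Let $k \ge 0$ be its rank and $\Lambda_0^{\perp} \subset \Lambda$ its orthogonal complement.

\begin{lemma} \label{lemma:inv}
The space $(\Lambda_0^{\perp}/\Lambda_0)_{\Q}$ and its dual have no non-zero $\Gamma$-invariant vector.
\end{lemma}

\begin{proof}
The space is self-dual by $E$. Let $x \in (\Lambda_0^{\perp})_{\Q}$ be invariant modulo $(\Lambda_0)_{\Q}$, and let $T$ be the monodromy of a meridian. Choose $r > 0$ such that $T^r = 1 + N$ is unipotent. As for any degeneration of polarized abelian varieties, $N^2 = 0$ and the symmetric form $E(\cdot, N\cdot)$ is semi-definite with kernel ${\rm Ker}\, N$. Since $T$ fixes $\Lambda_0$, we have $Nx = r(T-1)x \in (\Lambda_0)_{\Q}$. Hence $E(x, Nx) = 0$, so $Nx = 0$ and $Tx = x$. Thus $x$ is $\Gamma$-invariant and orthogonal to $\Lambda_0$, and $x \in (\Lambda_0)_{\Q}$ by maximality.
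\end{proof}

We can now exclude torsion. Put $\pi = \pi_1(X_U)$, and suppose that $\tau \in \pi$ has prime order $p$.

\smallskip
{\it Step 1. A finite cover.} Let $\pi_0 \subset \pi$ be the image of $e\Lambda_0$, where $e$ is the order of the torsion subgroup of $\pi$. It is torsion free. Choose a torsion free subgroup $\pi' \subset \pi$ of finite index that contains $\pi_0$ as a direct summand, and let $X' \to X_U$ be the corresponding cover. Then $\tau$ acts on $X'$ as a deck transformation of order $p$.

As $\Lambda \to \pi$ is surjective, the smooth fibers of $X' \to U$ are connected, and $\Lambda' = H_1(X'_t, \Z)$ is the inverse image of $\pi'$. Put
$$\Lambda_0' = \Lambda_0 \cap \Lambda'\, , \qquad \mathfrak k = \Lambda_0 \otimes \R\, , \qquad K = \mathfrak k/\Lambda_0'\, .$$
The image of $\Lambda_0'$ in $\pi$ contains $\pi_0$. By Lemma \ref{lemma:circle} (1), we may regard $\mathfrak k$ as a space of vector fields on $X_U$, and on $X'$. They define an action of the compact torus $K$ on $X'$ over $U$ by biholomorphisms. This action commutes with the deck group and is free on the smooth fibers.

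\smallskip
{\it Step 2. The K\"ahler quotient.} Let $\omega'$ be the average over $K$ of the pullback of $\omega$. For $\xi \in \mathfrak k$, the $1$-form $i_{\xi}\omega'$ is closed and has period $E(\xi, \lambda)$ along $\lambda \in \Lambda'$. As $\Lambda'$ surjects onto $\pi_1(X')$, these forms integrate to a moment map
$$\mu : X' \longrightarrow \mathfrak k^*/\Pi\, ,$$
where the lattice $\Pi$ is the image of $\Lambda'$ in $\mathfrak k^*$. For $\xi, \xi' \in \mathfrak k$, the function $\omega'(\xi, \xi')$ is constant and equal to $E(\xi, \xi') = 0$. So $\mu$ is $K$-invariant. It is also $\tau$-invariant, because the forms $i_{\xi}\omega'$ descend to $X_U$ and have period zero along the torsion class $\tau$.

Choose a regular value $c$ of $\mu$ and put
$$M = \mu^{-1}(c)\, , \qquad Y = M/K\, .$$
The group $K$ acts on $M$ with finite stabilizers, and $Y$ is a K\"ahler orbifold with an action of $\tau$. This is the usual K\"ahler quotient (\cite{HKLR}, Section 3), as $\mu$ lifts to $\mathfrak k^*$ near $M$. We recall its charts. Let $\gamma_1, \dots, \gamma_k$ be a basis of $\Lambda_0$. At $x \in M$, the fields $\xi_{\gamma_j}$ are independent and span an isotropic subspace, so the $v_{\gamma_j}$ are independent over $\C$. A chart of $Y$ is the quotient, by the stabilizer $K_x$, of a $K_x$-invariant complex submanifold through $x$ complementary to the $v_{\gamma_j}$.

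It follows that the induced map $g : Y \to U$ is proper and holomorphic, with fibers of pure dimension $m = n - k$. On a smooth fiber of $X'$, the map $\mu$ is a submersion which is surjective on fundamental groups. Hence its fibers there are non-empty and connected. So $g$ is surjective, it is smooth with connected fibers over $U \setminus D$, and the homotopy sequences give a $\Gamma$-equivariant isomorphism
\begin{equation} \label{eq:red}
H_1(Y_t, \Q) \simeq (\Lambda_0^{\perp}/\Lambda_0)_{\Q}\, .
\end{equation}
Every connected component of $Y$ maps onto $U$ by equidimensionality, so $Y$ is connected.

Since $Y_b \not= \emptyset$, the forms $a_j = a_{\gamma_j}$ are independent at $b$. After shrinking $U$, complete them to a frame $a_1, \dots, a_n$ of $\Omega^1_U$. The fields $v(a_{k+1}), \dots, v(a_n)$ descend to commuting vector fields $w_1, \dots, w_m$ on $Y$. The form $i_{v(a_1)} \cdots i_{v(a_k)}\sigma^n$ descends to a nowhere vanishing $(m+n)$-form $\Omega$. Over $U \setminus D$, the $w_j$ trivialize the tangent bundles of the fibers, which are therefore tori. By (\ref{eq:vol}), Lemma \ref{lemma:ext} applies to $g$.

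\smallskip
{\it Step 3. A fixed point on $Y_b$.} By (a), we have maps
\begin{equation} \label{eq:db}
H^j(Y_b, \C) = (R^jg_*\C)_b \longrightarrow (R^jg_*\OO_Y)_b \longrightarrow G^j(Y_b)
\end{equation}
whose composition is surjective. By (\ref{eq:red}) and Lemma \ref{lemma:inv}, an element of $(R^1g_*\C)_b$ vanishes on the nearby smooth fibers. As $R^1g_*\OO_Y$ is free, the first map in (\ref{eq:db}) is zero for $j = 1$. Hence $G^1(Y_b) = 0$.

For $j > 0$, every element of $(R^jg_*\OO_Y)_b$ is a sum of multiples of elements of degree one, by Lemma \ref{lemma:ext}. Those map to zero in $G^1(Y_b)$. By the module property in (a), the second map in (\ref{eq:db}) is zero. Therefore $G^j(Y_b) = 0$ for all $j > 0$. As $g_*\OO_Y = \OO_U$, the fiber $Y_b$ is connected, and we obtain
$$\chi_0(Y_b) = 1\, .$$
By (b), the map $Y_b \to Y_b/\langle \tau \rangle$ is not an \'etale cover of degree $p$. So $\tau$ has a fixed point on $Y_b$.

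\smallskip
{\it Step 4. Contraction of $\tau$.} By Step 3, there are $x \in M \cap X'_b$ and $\xi \in \mathfrak k$ with $\tau x = \exp(\xi)x$. As $K_x$ is finite, $\xi \in (\Lambda_0)_{\Q}$. Let $y \in X_b$ be the image of $x$. The path
$$\ell_y : [0,1] \longrightarrow X_b\, , \qquad s \mapsto \exp(s\xi)y$$
is a loop, whose class is $\tau + u$ for some $u \in \pi'$. A positive multiple of this class lies in $\pi_0$, so the same is true of $u$. As $\pi_0$ is a direct summand of $\pi'$, we have $u \in \pi_0$. Changing $\xi$ by an element of $\Lambda_0'$, we may thus assume that $\ell_y$ has class $\tau$.

Write $\xi = \gamma/r$, with $\gamma \in \Lambda_0$ and $r$ a positive integer. The image of $\gamma$ in $\pi$ is $r\tau$, which is torsion. Let $Z$ be an irreducible component through $y$ of the fixed locus of $\exp(\xi)$ on $X_b$. It is preserved by the flow of $v_{\gamma}$, so it contains a zero $z$ of $v_{\gamma}$ by Lemma \ref{lemma:circle} (2). Moving $y$ to $z$ inside $Z$ deforms $\ell_y$ to the constant loop $\ell_z$. Hence $\tau = 0$, a contradiction.

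This proves Theorems \ref{theorem:PI} and \ref{theorem:SAT}.

\section{Proof of Theorems \ref{theorem:PIC} and \ref{theorem:PRYM}}

Theorem \ref{theorem:PIC} (1) follows from Theorem \ref{theorem:PI} and the universal coefficient theorem. A numerically trivial line bundle on the projective scheme $X_b$ has a positive power in ${\rm Pic}^0(X_b)$. Its first Chern class is therefore torsion, hence zero, and the exponential sequence gives (2).

We prove (3). Let $\varphi \in H^1(X_U, \Z) = {\rm Hom}(\Lambda/\Lambda^{\van}, \Z)$. As $\tau$ acts trivially on $\Lambda$, we can represent $\varphi$ by a $\tau$-invariant closed form. Its integral from $x$ to $\tau x$ is independent of $x$ modulo $\Z$, and equals $\varphi(s)$ for $x \in X_t$. If $\tau$ has a fixed point, then $\varphi(s) \in \Z$ for all $\varphi$, that is, $s \in \Lambda + \Lambda^{\van}_{\Q}$.

Conversely, we may assume that $s \in \Lambda^{\van}_{\Q}$. Suppose that $\tau$ has no fixed point on $X_b$, and shrink $U$ so that it acts freely. Translations by torsion sections preserve $\sigma$. So $X_U/\langle \tau \rangle \to U$ is a Lagrangian fibration with no multiple fibers and with the same rational monodromy as $f$. By Theorem \ref{theorem:PI}, the loop $s$ is contractible in $X_U/\langle \tau \rangle$. But it lifts to a path from a point $x$ to $\tau x \not= x$. This contradiction proves Theorem \ref{theorem:PIC}.

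\smallskip
We turn to Theorem \ref{theorem:PRYM}. If the smooth members $C$ are rational, then $H^0(V, H + K_V) = 0$. The curves $\tilde C$ then form a complete linear system on $S$, and the Prym varieties are their Jacobians. A moduli space of sheaves supported on these curves, with primitive Mukai vector and generic polarization, is a HK manifold as required \cite{Yo}.

From now on we assume that $C$ has positive genus and that $f : X \to \vert H \vert$ is a fibration of a HK manifold isogenous to the Prym fibration. Fix a general $C$. We regard $\Lambda$ as a lattice in $H_1(\tilde C, \Q)^{-}$, invariant under the global monodromy. Let $\iota$ be the covering involution, $R \subset \tilde C$ its fixed set, and $\langle\, ,\, \rangle$ the intersection form of $\tilde C$.

The discriminant of the family $\tilde C$ consists of two distinct irreducible hypersurfaces, the dual varieties $V^{\vee}$ and $W^{\vee}$. At a general point of $V^{\vee}$, the curve $C$ acquires a node outside $W$. This gives two disjoint vanishing cycles $\delta$, $\iota\delta$, and we put $\alpha = \delta - \iota\delta$. At a general point of $W^{\vee}$, the curve $C$ becomes simply tangent to $W$. The vanishing cycle is $\beta = (1-\iota)a$, where the {\it vanishing arc} $a$ joins two points of $R$. On the anti-invariant part, the monodromies are
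\begin{equation} \label{eq:pl}
x \mapsto x \pm \tfrac{1}{2}\langle x, \alpha \rangle \alpha\, , \qquad x \mapsto x \pm \langle x, \beta \rangle \beta\, .
\end{equation}
Up to sign, the classes $\alpha$ form one monodromy orbit, and so do the classes $\beta$.

\begin{lemma} \label{lemma:lattice}
After rescaling $\Lambda$, there is $\epsilon \in \{1, 2\}$ such that all $\alpha$ and all $\epsilon\beta$ are primitive vectors of $\Lambda$. Moreover $(1-\iota)H_1(\tilde C, \Z) \subset \Lambda$.
\end{lemma}

\begin{proof}
A general point of $V$ is a node of some member of $\vert H \vert$, and $\vert -2K_V \vert$ is an immersion at a general point. Hence, for general $W$, some member of $\vert H \vert$ has a node on $W$ with both branches transversal to $W$. Its inverse image has an $A_3$ singularity. In a general pencil near this member, the singularity splits into three nodes, whose vanishing cycles $\delta$, $\iota\delta$, $\beta$ form a basis of the homology of the Milnor fiber. This fiber has genus one, so its intersection form takes the value $1$. As $\langle \delta, \iota\delta \rangle = 0$ and $\langle \iota\delta, \beta \rangle = -\langle \delta, \beta \rangle$, we get $\langle \delta, \beta \rangle = \pm 1$ and $\langle \alpha, \beta \rangle = \pm 2$.

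Rescale $\Lambda$ so that $\alpha$ is primitive, and choose $\epsilon \in \Q_{>0}$ so that $\epsilon\beta$ is primitive. By (\ref{eq:pl}), $\epsilon\alpha \in \Lambda$ and $2\beta \in \Lambda$. Thus $\epsilon \in \{1, 2\}$. As $S$ is simply connected, $H_1(\tilde C, \Z)$ is generated by the vanishing cycles of a general pencil. So $(1-\iota)H_1(\tilde C, \Z)$ is generated by the classes $\alpha$ and $2\beta$.
\end{proof}

\begin{lemma} \label{lemma:half}
Let $\Sigma \subset \tilde C$ be a compact $\iota$-invariant subsurface, whose oriented boundary consists of distinct circles $\delta_1, \iota\delta_1, \dots, \delta_m, \iota\delta_m$ $(m \ge 0)$. Let $a$ be a $1$-chain on $\tilde C$ whose boundary is supported on $R$ and is congruent modulo $2$ to the sum of the points of $R \cap \Sigma$. Then
$$\tfrac{1}{2}\sum_{j} (\delta_j - \iota\delta_j) - (1-\iota)a \in (1-\iota)H_1(\tilde C, \Z)\, .$$
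\end{lemma}

\begin{proof}
Take an equivariant triangulation adapted to $\Sigma$, $R$ and $a$, with $\iota$ acting freely on edges and triangles. Let $\Sigma^{+}$ be the sum of one triangle from each $\iota$-orbit in $\Sigma$. The cycle $\partial\Sigma^{+} - \sum \delta_j$ is killed by $1 + \iota$, so it equals $(1-\iota)y$ for a $1$-chain $y$, and $\partial y$ is $\iota$-invariant.

Going halfway around a point of $R \cap \Sigma$, one passes from a triangle in $\Sigma^{+}$ to one that is not in $\Sigma^{+}$, and so crosses an odd number of edges of $\partial\Sigma^{+}$. Thus $\partial y$ has odd coefficient at each point of $R \cap \Sigma$. It has even coefficient at the other points of $R$. Therefore $\partial(y + a)$ is an invariant $0$-chain of degree zero with even coefficients on $R$, and it can be written as $(1+\iota)\partial c$. Then $z = y + a - (1+\iota)c$ is a cycle, and $(1-\iota)z$ is homologous to $(1-\iota)a - \sum \delta_j$. As $\sum (\delta_j + \iota\delta_j)$ is a boundary, the result follows.
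\end{proof}

\begin{lemma} \label{lemma:tangent}
Let $d = K_V^2$. For general $W$, there is a smooth curve $C_1 \in \vert -K_V \vert$ that is simply tangent to $W$ at $d$ distinct points and whose inverse image in $S$ is irreducible.
\end{lemma}

\begin{proof}
Consider triples $(C_1, Z, W)$ as follows. The curve $C_1 \in \vert -K_V \vert$ is smooth, hence elliptic. The divisor $Z \subset C_1$ is reduced, and $L = \OO_{C_1}(-K_V - Z)$ has order $2$. The curve $W \in \vert -2K_V \vert$ is smooth along $Z$ and cuts out $2Z$ on $C_1$. Since $h^0(-K_V) = d+1$ and $H^1(-K_V) = 0$, such triples exist and form a variety of dimension
$$d + (d-1) + (d+1) = 3d = \dim \vert -2K_V \vert\, .$$
A first order deformation of $C_1$ that keeps its $d$ tangencies with a fixed $W$ is a section of the normal bundle vanishing on $Z$, that is, a section of $L$. It is therefore zero. So the projection to $\vert -2K_V \vert$ has finite fibers and is dominant. Finally, the normalization of the inverse image of $C_1$ is the \'etale double cover defined by $L$, which is connected.
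\end{proof}

We now find a point $C_0 \in \vert H \vert$ at which Theorem \ref{theorem:SAT} fails. In both cases below, $C_0$ is a nodal curve with nodes outside $W$, it meets $W$ transversally or with simple tangencies, and each of its components has irreducible inverse image.

Each node and each tangency of such a curve gives a smooth branch of $V^{\vee} \cup W^{\vee}$ at $C_0$. These branches are distinct as $H$ is very ample, and there are no others. Let $\alpha_j$ and $\beta_l$ be the corresponding classes. They are linearly independent over $\Q$. Indeed, the relations among the disjoint circles $\delta_j$, $\iota\delta_j$, $\beta_l$ come from the irreducible components of $\tilde C_0$, and so are $\iota$-invariant. The local monodromy group fixes all the $\alpha_j$ and $\beta_l$, and any further component of the discriminant of $f$ has trivial monodromy. So, by Theorem \ref{theorem:SAT} and Lemma \ref{lemma:lattice},
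\begin{equation} \label{eq:prim}
\Lambda \cap \Bigl(\bigoplus \Q\alpha_j \oplus \bigoplus \Q\beta_l\Bigr) = \bigoplus \Z\alpha_j \oplus \bigoplus \Z\epsilon\beta_l\, .
\end{equation}
We take $C$ close to $C_0$. For a smooth component $C_1$ of $C_0$, let $\Sigma \subset \tilde C$ be the subsurface bounded by the circles $\delta_j$, $\iota\delta_j$ that specializes to $\tilde C_1$.

First suppose that $H \not\sim -K_V$ or that $\epsilon = 2$. As $V$ is rational and $C$ is not, $\vert H + K_V \vert$ is base point free \cite{SV}. Take $C_0 = C_1 + C_2$, where $C_1$ is as in Lemma \ref{lemma:tangent} and $C_2 \in \vert H + K_V \vert$ is general. Here $C_2 = 0$ if $H \sim -K_V$. Each component of $C_2$ meets the ample curve $W$ transversally, so its inverse image is irreducible. The points of $R \cap \Sigma$ are joined in pairs by the vanishing arcs of the $d$ tangencies. Applying Lemma \ref{lemma:half} to the sum of these arcs, we obtain
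$$\tfrac{1}{2}\sum_j \alpha_j - \sum_{l=1}^{d} \beta_l \in \Lambda\, .$$
Either there is at least one $\alpha_j$, or $\epsilon = 2$. Both contradict (\ref{eq:prim}).

It remains to treat the case $H \sim -K_V$ and $\epsilon = 1$. Then $V$ is $\PP^1 \times \PP^1$ or the blow-up of $\PP^2$ at no more than six points. In the first case, take for $C_1$, $C_2$ two general curves of bidegree $(1,1)$. In the second, take the strict transforms of a line through at most two of the points and of a general conic through the remaining ones, of which there are at most four. Then $C_0 = C_1 + C_2$ is a nodal member of $\vert H \vert$, and a general $W$ is transversal to it.

As $W$ is irreducible, the monodromy of a general pencil acts transitively on $R$. It is generated by the transpositions of the ends of the vanishing arcs. Since $R \cap \Sigma$ has an even number of points, some integral combination $a$ of vanishing arcs satisfies the hypothesis of Lemma \ref{lemma:half}. As $\epsilon = 1$, we have $(1-\iota)a \in \Lambda$. Hence $\frac{1}{2}\sum \alpha_j \in \Lambda$, again contradicting (\ref{eq:prim}). This proves Theorem \ref{theorem:PRYM}.

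\end{document}
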